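\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title{Definable henselian valuations with imperfect residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the definability of henselian valuations in the language of rings when the residue field is imperfect, a case excluded by the characterizations of Jahnke--Koenigsmann and Ketelsen--Ramello--Szewczyk. We give a model-theoretic criterion valid for all henselian fields. We then show that residue field, value group and defect no longer govern definability. The known list of conditions becomes incomplete, and no list of this kind can decide parameter-free definability or the existence of a definable coarsening.
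\end{abstract}

\section{Introduction}

A henselian valuation can often be recovered from the field structure alone. Jahnke and Koenigsmann \cite{JK} determined which fields admit a definable non-trivial henselian valuation, provided that the canonical henselian valuation $v_K$ has residue characteristic zero. Ketelsen, Ramello and Szewczyk carried this over to positive residue characteristic, where defect enters the answer.

\begin{theorem}[{\cite[Main theorem]{KRS}}]\label{krs}
Suppose that $K$ is perfect, henselian and not separably closed. If $v_K$ has mixed characteristic $(0,p)$, suppose also that Frobenius is surjective on $\O_{v_K}/p$. Then a non-trivial henselian valuation is definable on $K$ exactly when one of the following is true:
\begin{enumerate}
\item the field $Kv_K$ is separably closed,
\item the field $Kv_K$ is not t-henselian,
\item the group $v_LL$ is non-divisible for some $L\succeq Kv_K$,
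\item the group $v_KK$ is non-divisible,
\item the valuation $v_K$ has defect,
\item the valuation $v_L$ has defect for some $L\succeq Kv_K$.
\end{enumerate}
\end{theorem}

The hypotheses force $Kv_K$ to be perfect. The authors place their theorem within the Ax--Kochen/Ershov philosophy, according to which questions about $K$ should be answered by invariants of $v_K$. It is then natural to ask whether the same list, or a longer one of the same kind, works for imperfect residue fields.

\subsection{Our result}
We give a criterion that needs no hypothesis on $K$, and we show that the Ax--Kochen/Ershov philosophy breaks down for imperfect residue fields.

\begin{maintheorem}
Let $p$ be a prime.
\begin{enumerate}
\item[(A)] A henselian field $K$ which is not separably closed admits a definable non-trivial henselian valuation if and only if it satisfies \textup{(1)}, \textup{(2)} or
\begin{enumerate}
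\item[(7)] some $L\succeq K$ has a non-empty definable subset $X\subseteq L^\times$ such that $v_L(X)$ is bounded below and has no least element.
\end{enumerate}
\item[(B)] In equal characteristic $p$ and in mixed characteristic $(0,p)$, there is a henselian field which satisfies none of \textup{(1)--(6)} and whose canonical henselian valuation is non-trivial and definable.
\item[(C)] There are henselian fields $K,K'$ of characteristic $p$ whose canonical henselian valuations are defectless, have non-trivial divisible value groups and have the same residue field, such that:
\begin{itemize}
\item $v_K$ is $\varnothing$-definable;
\item $K'$ has no $\varnothing$-definable non-trivial henselian valuation, and $v_{K'}$ is not definable even with parameters.
\end{itemize}
\item[(D)] There are henselian defectless valued fields $(K,v)$ and $(K',v')$ of characteristic $p$, with residue field $\Fp\ls a$ and the same divisible value group, such that $v$ has infinitely many definable coarsenings and $v'$ has no definable non-trivial coarsening.
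\end{enumerate}
The fields in \textup{(C)} and \textup{(D)} all have degree $p$ over their subfields of $p$-th powers.
\end{maintheorem}

Pairs as in (C) or (D) cannot exist with a perfect residue field. The valued fields would then be tame, and hence elementarily equivalent by \cite[Theorem 1.4]{K16}.

\begin{remark}
The theorem falls short of an algebraic characterization in the imperfect case. Condition (7) quantifies over definable sets, and we do not know how to replace it by an algebraic condition. Parts (C) and (D) rule out a criterion in terms of residue field, value group and defect for three versions of the problem: existence without parameters, definability of $v_K$, and existence of a definable coarsening. For the version treated in Theorem \ref{krs}, we show only that the list (1)--(6) is incomplete; see Question \ref{q1}.
\end{remark}

The new source of definability is an additive polynomial whose image lacks the optimal approximation property of \cite{DK}. That this can happen in a defectless field was discovered by Kuhlmann \cite{K01}; see also \cite{AK} for divisible value groups. We give a different construction, in which the residue field and the value group can be prescribed. Passing from a definable set to its ring of multipliers is an idea of Ax \cite{Ax}, and coarsenings attached to defect extensions are studied in \cite{KRS,K25}. Our t-henselian field is a variant of those in \cite{PZ,FJ,AJ18}.

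We proceed as follows.
\begin{itemize}
\item Section \ref{s:prel} collects conventions and the facts we quote.
\item Section \ref{s:approx} turns definable cuts into definable valuations, and transfers these between elementarily equivalent fields.
\item Section \ref{s:imp} constructs defectless fields in which such cuts occur.
\item Section \ref{s:tower} constructs the residue field needed for (B) and (C).
\item Section \ref{s:proof} contains the proof of the main theorem.
\item Section \ref{s:ex} gives further examples and the remaining questions.
\end{itemize}

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
We write $\O_v$, $\m_v$, $Kv$ and $vK$ for the ring, maximal ideal, residue field and value group of a valuation $v$ on $K$. Every valuation counts as a coarsening of itself. If $u$ is a valuation on $Kv$, then $u\circ v$ denotes the composite valuation; it is henselian if and only if both $u$ and $v$ are.

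A field is \emph{henselian} if it has a non-trivial henselian valuation, and \emph{t-henselian} if it is elementarily equivalent to such a field. A valuation is \emph{$d$-henselian} if simple residual roots of monic polynomials of degree at most $d$ lift to roots. Definability refers to the language of rings and allows parameters, unless we write $\varnothing$-definable.

\subsection{The canonical henselian valuation}
We use the following properties of $v_K$, for which see \cite[Section 4.4]{EP} and \cite[Section 2.3]{KRS}.
\begin{itemize}
\item The valuation $v_K$ is non-trivial if and only if $K$ is henselian and not separably closed.
\item If some henselian valuation on $K$ has separably closed residue field, then so does $v_K$. Otherwise $v_K$ is the finest henselian valuation.
\item If $v$ is henselian and $Kv$ is not separably closed, then $v_K=v_{Kv}\circ v$. In particular, $v_K=v$ if moreover $Kv$ is not henselian.
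\end{itemize}

The next lemma is a form of the comparability results in \cite[Section 3]{AJ18}.

\begin{lemma}\label{compare}
Let $w_1,w_2$ be valuations on $K$ and let $d\geq2$. If some monic polynomial of degree $d$ over $Kw_1$ has no root in $Kw_1$, and $w_2$ is $d$-henselian, then $w_1$ and $w_2$ are comparable.
\end{lemma}
\begin{proof}
Otherwise $\O_{w_1}\cap\O_{w_2}$ maps onto $Kw_1\times Kw_2$, by weak approximation \cite[Theorem 3.2.7]{EP}. Choose a monic $f$ of degree $d$ over this ring which reduces to the rootless polynomial over $Kw_1$, and to $X^d-X^{d-1}$ over $Kw_2$. The simple root $1$ lifts to a root of $f$ in $K$. This root lies in $\O_{w_1}$, and its residue gives a contradiction.
\end{proof}

\subsection{Defect}

\begin{fact}[{\cite[Theorem 1.2]{K10}}]\label{kuhl}
A valued field of positive characteristic is henselian and defectless if and only if it has no proper immediate separable algebraic extension and all its finite purely inseparable extensions are defectless.
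\end{fact}

\begin{corollary}\label{defectless}
Let $(K,v)$ have characteristic $p$, and let $k\subseteq\O_v$ be a subfield mapping onto $Kv$. Suppose that $K^{1/p^n}=K\cdot k^{1/p^n}$ for all $n$, and that $K$ has no proper immediate separable algebraic extension. Then $(K,v)$ is henselian and defectless.
\end{corollary}
\begin{proof}
A finite purely inseparable extension of $K$ lies in $K\ell$ for some finite purely inseparable $\ell/k$. The residue field of $K\ell$ contains $\ell$, and $[K\ell:K]\leq[\ell:k]$. So $K\ell/K$ and its subextensions are defectless, and Fact \ref{kuhl} applies.
\end{proof}

It is convenient to approximate henselianity, defectlessness and divisibility simultaneously.

\begin{definition}
A valuation $v$ on $K$ is \emph{$d$-inert} if every field extension $E/K$ of degree at most $d$ carries a prolongation $w$ of $v$ with $[Ew:Kv]=[E:K]$. The residue extension is allowed to be inseparable.
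\end{definition}

Such a prolongation exists if and only if $E$ has a $K$-basis $e_1,\dots,e_n$ whose $\O_v$-span $R$ is a subring with $R/\m_vR$ a field. Indeed, given $w$, lift a basis of $Ew/Kv$. Conversely, given the basis, put $w(\sum x_ie_i)=\min_i v(x_i)$. We call such a basis \emph{inert}.

\begin{lemma}\label{inert}
Being $d$-inert is a first-order property of valued fields, and it is preserved under coarsening and composition. A valuation is $d$-inert for all $d$ if and only if it is henselian and defectless with divisible value group.
\end{lemma}
\begin{proof}
For the first claim, quantify over structure constants and changes of basis. The formula $w(\sum x_ie_i)=\min_iv(x_i)$ persists when $v$ and $w$ are coarsened by the same convex subgroup, so the $e_i$ keep linearly independent residues. For a composition, prolong the two valuations one after the other.

If $v$ is $d$-inert for all $d$, the fundamental inequality shows that $v$ has a unique prolongation to each finite extension, without defect and with the same value group. Hence $v$ is henselian and defectless, and $vK$ is divisible. The converse is the fundamental equality.
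\end{proof}

\subsection{Known sources of valuations}

\begin{fact}[{\cite[Theorem A]{JK}}]\label{jk}
Let $K$ be henselian and not separably closed. If $Kv_K$ is separably closed or not t-henselian, then $K$ admits a $\varnothing$-definable non-trivial henselian valuation.
\end{fact}

\begin{fact}[\cite{PZ}; see {\cite[Section 2.5]{KRS}}]\label{sat}
Every $\aleph_1$-saturated t-henselian field is henselian.
\end{fact}

\section{Approximation}\label{s:approx}

\subsection{From cuts to coarsenings}
The set constructed in the following lemma goes back to \cite{PZ}.

\begin{lemma}\label{U}
If $v$ is a henselian valuation on $K$ and $Kv$ is not separably closed, then there is a definable set $U$ with $\m_v\subseteq U\subseteq\O_v$.
\end{lemma}
\begin{proof}
Choose a monic $f\in\O_v[X]$ whose reduction is separable and irreducible of degree greater than one, and quadratic if $Kv$ is finite. There is $e\in\O_v$ with $v(f'(e))=0$. Put
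\[U=\{f(x)^{-1}-f(e)^{-1}\mid x\in K\}.\]
Since $v(f(x))\leq0$ for all $x$, we have $U\subseteq\O_v$. For $y\in\m_v$, the polynomial $f(X)-(y+f(e)^{-1})^{-1}$ has the residue of $e$ as a simple residual root. So it has a root in $K$, and $y\in U$.
\end{proof}

\begin{proposition}\label{cut}
Let $v$ be a henselian valuation on $K$ with $Kv$ not separably closed. Let $X\subseteq K^\times$ be non-empty and definable, with $v(X)$ bounded below and without least element. Put
\[I=\{y\in K\mid v(y)\geq v(x)\text{ for some }x\in X\}.\]
Then $R=\{r\in K\mid rI\subseteq I\}$ is the ring of a definable non-trivial coarsening of $v$. If $I=\m_w$ for a coarsening $w$ of $v$, then $R=\O_w$.
\end{proposition}
\begin{proof}
With $U$ as in Lemma \ref{U}, we have $XU\subseteq I$. Conversely, if $y\in I$, there is $x\in X$ with $v(x)<v(y)$, because $v(X)$ has no least element. Then $y/x\in U$. So $I=XU$ is definable, and so is $R$.

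The ring $R$ contains $\O_v$, and $R\neq K$ because $0\neq I\neq K$. Finally suppose $I=\m_w$. Then $\O_w\subseteq R$. If $r\notin\O_w$, then $r^{-1}\in I$, so $1\in rI$ and $r\notin R$.
\end{proof}

\subsection{Elementary equivalence}
We remove parameters by taking the union of a definable chain, as is done in \cite[Section 4.4]{KRS} for tame fields.

\begin{lemma}\label{chain}
Let $w$ be a definable non-trivial henselian valuation on $L$ with $Lw$ not algebraically closed. There is a parameter-free formula $\rho(x)$ with the following property. For every $K\equiv L$, the set $\rho(K)$ is the union of a non-empty chain of definable non-trivial valuation rings, each comparable with every henselian valuation ring of $K$. For $K=L$, the chain contains $\O_w$.
\end{lemma}
\begin{proof}
Write $\O_w=\varphi(L,\bar b)$. Choose $d\geq2$ such that $Lw$ has a monic polynomial of degree $d$ without roots. Consider those sets $\varphi(K,\bar c)$ which are non-trivial $d$-henselian valuation rings and whose residue field has such a polynomial. This is a first-order condition on $\bar c$, satisfied by $\bar b$ in $L$. Lemma \ref{compare} gives the required comparabilities, and we let $\rho$ define the union.
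\end{proof}

\begin{corollary}\label{rankone}
A definable henselian valuation of rank one whose residue field is not algebraically closed is $\varnothing$-definable.
\end{corollary}
\begin{proof}
Its ring is the largest member of the chain in Lemma \ref{chain}.
\end{proof}

\begin{theorem}\label{transfer}
Let $K\equiv L$ be henselian fields which are not separably closed. If $L$ admits a definable non-trivial henselian valuation, then so does $K$.
\end{theorem}
\begin{proof}
A parameter-free definition of a non-trivial henselian valuation transfers from $L$ to $K$. So by Fact \ref{jk} we may assume that $Lv_L$ is not separably closed. Lemma \ref{chain} then applies to the given valuation $w$ on $L$.

If $\rho(L)\neq L$, then $\rho(L)$ is a $\varnothing$-definable non-trivial coarsening of $w$, and we are done. Otherwise $\rho(K)=K$. Choose $x\in K\setminus\O_{v_K}$ and a member of the chain in $K$ which contains $x$. This member is comparable with $\O_{v_K}$ and is not contained in it. It is therefore a definable non-trivial coarsening of $v_K$.
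\end{proof}

\section{Imperfection}\label{s:imp}

Throughout this section, $k$ is a field of characteristic $p$ and $\Gamma$ is a non-trivial divisible ordered abelian group.

\subsection{A defectless field of Hahn series}
Let $k\{\Gamma\}$ be the union of the Hahn fields $k_0\ls{t^\Gamma}$, where $k_0$ runs through the subfields of $k$ of finite transcendence degree over $\Fp$. The union is directed, so it is a subfield of $k\ls{t^\Gamma}$. With the $t$-adic valuation $v$, it has residue field $k$ and value group $\Gamma$.

\begin{proposition}\label{hahn}
The valued field $K=k\{\Gamma\}$ is henselian and defectless, and $K^{1/p^n}=K\cdot k^{1/p^n}$ for all $n$.
\end{proposition}
\begin{proof}
A field $k_0$ of finite transcendence degree has finite degree of imperfection. As $\Gamma$ is divisible, it follows that
\[k_0\ls{t^\Gamma}^{1/p^n}=k_0^{1/p^n}\ls{t^\Gamma}=k_0\ls{t^\Gamma}\cdot k_0^{1/p^n}.\]
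This gives the last assertion.

Let $K(\theta)/K$ be a finite immediate extension. The minimal polynomial of $\theta$ has coefficients in some $H=k_0\ls{t^\Gamma}$, and we may take $k_0$ to be relatively algebraically closed in $k$. The residue field of $H(\theta)$ is algebraic over $k_0$ and contained in $k$, so it is $k_0$. Its value group is $\Gamma$. Hahn fields are maximal, so $\theta\in H\subseteq K$. Now apply Corollary \ref{defectless}.
\end{proof}

\subsection{Imperfection as a source of definability}

\begin{definition}
A \emph{generic chain} in $k$ consists of $a\in k\setminus k^p$ and sequences $(c_j)_{j\geq0}$, $(g_j)_{j\geq0}$ in $k$ such that the $g_j$ are algebraically independent over $\Fp$ and
\[c_j=c_{j+1}^p+ag_j^p\qquad\text{for all }j.\]
\end{definition}

The field $\Fp\ls a$ has a generic chain: choose algebraically independent $g_j\in\Fp[\![a]\!]$, and put $c_j=\sum_{i\geq0}(ag_{j+i}^p)^{p^i}$. A generic chain remains one in any extension in which $a$ is not a $p$-th power. Moreover, every imperfect field has an elementary extension with a generic chain. Indeed, finitely many of the equations can always be solved by descending recursion on $j$, so compactness applies.

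\begin{theorem}\label{source}
Suppose that $k$ is not separably closed and has a generic chain. Let $K=k\{\Gamma\}$ and $0<\gamma\in\Gamma$. Put $\gamma_n=\gamma/p^n$, and
\[b=c_0t^{-\gamma},\qquad \phi(Z,Y)=Z^p-Z+aY^p.\]
Then the set $v(b-\phi(K^2))$ contains every $-\gamma_n$, and each of its elements is smaller than some $-\gamma_n$.

Consequently, the coarsening of $v$ by the largest convex subgroup $\Delta_\gamma$ not containing $\gamma$ is definable. If $\Gamma=\Q$, then $v$ is $\varnothing$-definable.
\end{theorem}
\begin{proof}
Put
\[z_n=\sum_{j=1}^n c_jt^{-\gamma_j},\qquad y_n=\sum_{j=1}^n g_{j-1}t^{-\gamma_j}.\]
The chain equations give $z_n^p+ay_n^p=\sum_{j=0}^{n-1}c_jt^{-\gamma_j}$. Hence
\[b-\phi(z_n,y_n)=c_nt^{-\gamma_n}.\]
We have $c_n\neq0$, because $g_n\neq0$ and $a\notin k^p$. So $-\gamma_n$ is attained.

Since $a\notin k^p$, we have $v(\zeta^p+a\eta^p)=p\min(v(\zeta),v(\eta))$ for all $\zeta,\eta\in K$. Therefore
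\begin{equation}\label{aniso}
v(\phi(\zeta,\eta))=p\min(v(\zeta),v(\eta))\quad\text{whenever this minimum is negative.}
\end{equation}
Suppose that $z,y\in K$ satisfy $v(b-\phi(z,y))\geq-\gamma_n$ for all $n$. As $\phi$ is additive, $v(\phi(z-z_n,y-y_n))\geq-\gamma_n$. By \eqref{aniso},
\[v(y-y_n)\geq-\gamma_{n+1}>-\gamma_n.\]
So $g_0,\dots,g_{n-1}$ occur among the coefficients of $y$, for every $n$. This is impossible, since these coefficients lie in a field of finite transcendence degree. The first assertion follows.

Now apply Proposition \ref{cut} to $X=\{(b-\phi(z,y))^{-1}\mid z,y\in K\}$. The resulting ideal is
\[I=\{x\in K\mid v(x)\geq\gamma_n\text{ for some }n\}=\{x\in K\mid v(x)>\Delta_\gamma\},\]
which is the maximal ideal of the coarsening by $\Delta_\gamma$. The last assertion follows from Corollary \ref{rankone}.
\end{proof}

\section{t-henselianity}\label{s:tower}

To make the valuation of $k\{\Gamma\}$ canonical, we need $k$ to be non-henselian. To avoid conditions (2), (3) and (6), we need $k$ to be t-henselian, and we need to control the henselian valuations on its elementary extensions. We build such a field in layers.

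\begin{lemma}\label{layer}
Let $k$ be a field of characteristic $p$, and let $q>p$ be a prime. The field $B=k(t^\gamma\mid\gamma\in\Q)$, with its $t$-adic valuation, has an immediate separable algebraic extension $k'$ which is $(q-1)$-inert and not henselian. Moreover, $k'^{1/p}=k'\cdot k^{1/p}$.
\end{lemma}
\begin{proof}
Let $M$ be a maximal immediate separable algebraic extension of $B$. We have $B^{1/p^n}=B\cdot k^{1/p^n}$, and the same equation holds for each separable algebraic extension of $B$. By Corollary \ref{defectless}, $M$ is henselian and defectless.

The element $1+t$ is a $q$-th power in $M$. It is not one in any $k(t^{1/m})$, because the multiplicities of its zeros are powers of $p$. Let $k'$ be maximal among the fields between $B$ and $M$ in which $1+t$ is not a $q$-th power. Then the valuation of $k'$ is not henselian. By taking norms, we see that $1+t$ remains a non-$q$-th power in extensions of degree prime to $q$. Hence
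\begin{equation}\label{max}
\text{no proper finite extension of $k'$ inside $M$ has degree prime to $q$.}
\end{equation}

\textbf{Step 1:} $M$ is the henselization of $k'$.

Let $H\subseteq M$ be the henselization, and let $\theta\in M$. The extension $H(\theta)/H$ is separable and immediate, so its degree is a power $p^m$ of $p$. As the rank is one, $k'$ is dense in $H$. By Krasner's lemma, $H(\theta)=H(\theta')$ for a root $\theta'$ of a polynomial of degree $p^m$ over $k'$. Then $\theta'\in M$ has degree exactly $p^m$ over $k'$. So $m=0$ by \eqref{max}.

\textbf{Step 2:} $k'$ is $(q-1)$-inert.

Let $[E:k']=n<q$. Let $N$ be the normal hull of $E/k'$, and let $N_s$ be its maximal separable subextension. The degree of $N_s$ divides $n!$, so $N_s\cap M=k'$ by \eqref{max}. As $N_s/k'$ is Galois, $N_s$ and $M$ are linearly disjoint over $k'$. Further, $N_sM/N_s$ is separable and $N/N_s$ is purely inseparable. So $N$ and $M$ are linearly disjoint over $k'$, and $[EM:M]=n$.

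Since $M$ is henselian and defectless with value group $\Q$, the residue field of $EM$ has degree $n$ over $k$. By Step 1, $EM$ is a henselization of $E$. So $E$ has the same residue field.
\end{proof}

Start with $k_0=\Fp\ls a$. Given $k_n$, apply Lemma \ref{layer} with a prime $q>p+n$. We obtain a field $k_{n+1}\supseteq k_n$ with an $n$-inert, non-henselian valuation $u_n$, whose residue field is $k_n$ and whose residue map is the identity on $k_n$. Put
\[k_\infty=\bigcup_n k_n.\]
For fixed $n$, the valuations $u_n\circ\dots\circ u_{m-1}$ on the fields $k_m$, $m>n$, extend one another. They define a valuation $v_n$ on $k_\infty$ with residue field $k_n$.

\begin{lemma}\label{tower}
The field $k_\infty$ has $p$-basis $\{a\}$ and has a generic chain. The rings $\O_{v_n}$ form a strictly increasing chain with union $k_\infty$. Each $v_n$ is $n$-inert and not henselian, and $a$ is not a $p$-th power in its residue field.
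\end{lemma}
\begin{proof}
In each step, $a$ remains a non-$p$-th power, since it is one in the residue field. By the last assertion of Lemma \ref{layer}, it is a $p$-basis of each $k_n$, and hence of $k_\infty$. The generic chain comes from $k_0$.

The valuation $v_n$ is trivial on $k_n$, and it induces $u_n$ on $k_\infty v_{n+1}=k_{n+1}$. This gives the claim on the chain, and shows that $v_n$ is not henselian.

Let $E/k_\infty$ have degree at most $n$. For some $m>n$, we have $E=E_m\otimes_{k_m}k_\infty$ with $E_m$ a finite field extension of $k_m$. By Lemma \ref{inert}, the restriction of $v_n$ to $k_m$ is $n$-inert, so $E_m/k_m$ has an inert basis. Both $k_m$ and $k_\infty$ have residue field $k_n$ for $v_n$. The same basis is therefore inert for $E/k_\infty$.
\end{proof}

\begin{proposition}\label{residue}
\leavevmode
\begin{enumerate}
\item[(i)] If $(L,(v'_n)_n)\equiv(k_\infty,(v_n)_n)$, then $\O_\infty=\bigcup_n\O_{v'_n}$ is the smallest henselian valuation ring of $L$.
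\item[(ii)] If $L\equiv k_\infty$, then every henselian valuation on $L$ is defectless and has divisible value group.
\item[(iii)] The field $k_\infty$ is t-henselian, but neither henselian nor separably closed.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By Lemma \ref{inert}, $\O_\infty$ is $n$-inert for all $n$, hence henselian. Let $w$ be henselian. The residue field of $v'_n$ is imperfect, so $w$ and $v'_n$ are comparable by Lemma \ref{compare} with $d=p$. As $v'_n$ is not henselian, it is not a coarsening of $w$. So $\O_{v'_n}\subseteq\O_w$ for all $n$.

(ii) Let $w$ be henselian on $L$. By Robinson's joint consistency theorem, there is a field $L'$ with valuations such that
\[(L',w')\equiv(L,w)\quad\text{and}\quad(L',(v'_n)_n)\equiv(k_\infty,(v_n)_n).\]
By (i), $w'$ coarsens every $v'_n$. So $w'$, and hence $w$, is $n$-inert for all $n$. Apply Lemma \ref{inert}.

(iii) In $k_\infty$ itself we have $\O_\infty=k_\infty$, so this field is not henselian. In an $\aleph_1$-saturated elementary extension, $\O_\infty$ is a proper subring, so $k_\infty$ is t-henselian. It is not separably closed, because $v_0$ is not henselian.
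\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of \textup{(A)}]
If (1) or (2) holds, use Fact \ref{jk}. Suppose that (7) holds. Then $v_L$ is non-trivial. The field $L$ admits a definable non-trivial henselian valuation, by Fact \ref{jk} if $Lv_L$ is separably closed and by Proposition \ref{cut} otherwise. Theorem \ref{transfer} gives one on $K$.

Conversely, let $w$ be a definable non-trivial henselian valuation on $K$, and suppose that (1) and (2) fail. Then $w$ coarsens $v_K$. Take an $\aleph_1$-saturated elementary extension $(L,v^*,w^*)$ of $(K,v_K,w)$. By Fact \ref{sat}, the field $Lv^*$ is henselian, and it is not separably closed. So $v_L=v_{Lv^*}\circ v^*$ properly refines $v^*$. Thus $w^*$ corresponds to a non-trivial proper convex subgroup of $v_LL$, and $X=\O_{w^*}\setminus\{0\}$ witnesses (7).
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
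Let $K=k_\infty\{\Q\}$ with its $t$-adic valuation $v$. By Propositions \ref{hahn} and \ref{residue}(iii), we have $v=v_K$, and conditions (1), (2), (4) and (5) fail. By Proposition \ref{residue}(ii), conditions (3) and (6) fail. By Theorem \ref{source}, $v_K$ is $\varnothing$-definable.

For mixed characteristic, take a maximal valued field $(M,w)$ of characteristic zero with residue field $K$ and value group $\Q$. To obtain one, adjoin compatible roots of $p$ to the fraction field of a Cohen ring of $K$, and pass to a maximal immediate extension. By Lemma \ref{inert}, $v\circ w$ is henselian and defectless with divisible value group. Its residue field is $k_\infty$, so $v\circ w=v_M$, and (1)--(6) fail as before.

Take $a,b\in K$ from Theorem \ref{source}, with $\gamma=1$, and lift them to $\tilde a,\tilde b\in\O_w$. For $z,y\in M$, consider
\[h(z,y)=\tilde b-z^p+z-\tilde ay^p.\]
If $\mu=\min(w(z),w(y))<0$, then $w(h(z,y))=p\mu<0$, since $a\notin K^p$. Otherwise the $w$-residue of $h(z,y)$ lies in $b-\phi(K^2)$, and every element of this set arises in that way. So the $v_M$-values of $h$ are negative, and they are cofinal among the negative elements of the convex subgroup $vK=\Q$. Apply Proposition \ref{cut} to the set of inverses of the elements $h(z,y)$. The resulting ideal is $\m_{v_M}$, so $v_M$ is definable.
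\end{proof}

\begin{proof}[Proof of \textup{(C)}]
Let $(K',(v'_n)_n)$ be an $\aleph_1$-saturated elementary extension of $(k_\infty,(v_n)_n)$. By Proposition \ref{residue}, $\O_\infty$ is the smallest henselian valuation ring of $K'$. It is non-trivial and defectless, with divisible value group. Its residue field $k$ is not henselian, by minimality. Nor is $k$ separably closed, since $v'_0$ induces a non-henselian valuation on it. Thus $\O_\infty=\O_{v_{K'}}$.

By saturation, the strictly increasing union $\O_\infty=\bigcup_n\O_{v'_n}$ is not definable. Moreover, $K'$ has no $\varnothing$-definable non-trivial henselian valuation, because $K'\equiv k_\infty$ and $k_\infty$ is not henselian.

We have $k_\infty\subseteq\O_\infty$, so $k_\infty$ embeds in $k$. The element $a$ is not a $p$-th power in $k$, as it is not one in $K'v'_0$. Hence $k$ has a generic chain. Also $[k:k^p]=p$, because $k$ is an imperfect residue field of $K'$ and $[K':K'^p]=p$.

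Put $K=k\{\Q\}$. By Proposition \ref{hahn}, its $t$-adic valuation is henselian and defectless, and $[K:K^p]=p$. This valuation is $v_K$, and it is $\varnothing$-definable by Theorem \ref{source}.
\end{proof}

\begin{proof}[Proof of \textup{(D)}]
Let $F=\Fp\ls a$ with its $a$-adic valuation $u$, and let $(K',u^*)$ be an $\aleph_1$-saturated elementary extension. Let $v'$ be the coarsening of $u^*$ by the convex subgroup $\mathbb Z$. The valuation $u^*$ is henselian and defectless, and hence so is $v'$ \cite[Lemma 2.9]{AJ24}. The group $\Gamma=v'K'$ is divisible and has infinitely many archimedean classes. The field $K'v'$ is discretely valued, with uniformizer $a$ and residue field $\Fp$, and it contains the complete field $F$. So $K'v'=F$.

No ring lies strictly between $\O_u$ and $F$. By elementarity, no definable ring lies strictly between $\O_{u^*}$ and $K'$. In particular, $v'$ has no definable non-trivial coarsening.

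On the other hand, $K=F\{\Gamma\}$ is henselian and defectless with $[K:K^p]=p$, by Proposition \ref{hahn}. By Theorem \ref{source}, its valuation has a definable coarsening for each of the infinitely many subgroups $\Delta_\gamma$.
\end{proof}

\section{Examples and questions}\label{s:ex}

We first explain how defect produces condition (7), whatever the residue field.

\begin{example}
Let $(K,v)$ be henselian, and let $E/K$ be a finite separable extension with defect. Then $E$ has no valuation basis over $K$. Choose a maximal subspace $W$ which has a valuation basis, and choose $\theta\in E\setminus W$. The set $v(\theta-W)$ has no maximum, since a best approximation to $\theta$ would extend the basis.

By separability, there is $c\in E$ with $\operatorname{Tr}(cW)=0$ and $\operatorname{Tr}(c\theta)=1$. For $x\in W$ we get
\[0=v(\operatorname{Tr}(c(\theta-x)))\geq v(c)+v(\theta-x).\]
So $v(\theta-W)$ is bounded above. The set $X=\{N_{E/K}(\theta-x)^{-1}\mid x\in W\}$ is therefore definable, and $v(X)$ is bounded below without least element.
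\end{example}

\begin{example}
The proof of Theorem \ref{source} applies to every henselian field between $k(t^\gamma\mid\gamma\in\Gamma)$ and $k\{\Gamma\}$, since $b$, $z_n$ and $y_n$ lie in the former. By Proposition \ref{hahn}, $k\{\Gamma\}$ is relatively algebraically closed in $k\ls{t^\Gamma}$. So the $t$-adic valuation is $\varnothing$-definable on the field of all series in $k_\infty\ls{t^\Q}$ which are algebraic over $k_\infty(t)$.
\end{example}

\begin{example}
Let $\Gamma$ have infinite rank, and compose the valuation of $\Fp\ls a\{\Gamma\}$ with the $a$-adic valuation. The resulting valued field is henselian and defectless, with residue field $\Fp$, value group a $\mathbb Z$-group, and $p$-basis $\{a\}$. It has infinitely many definable henselian valuations. By the argument for (D), a field elementarily equivalent to $\Fp\ls a$ has only one non-trivial one. So the incompleteness of these axioms, proved in \cite{K01}, can already be seen by counting definable henselian valuations.
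\end{example}

The first question below is what separates our results from a full negative answer to the problem with parameters.

\begin{question}\label{q1}
Is there a henselian field $K$, not separably closed and with $Kv_K$ imperfect, which admits no definable non-trivial henselian valuation?
\end{question}

The series $\sum_{j\geq1} g_{j-1}t^{-\gamma_j}$, whose absence drives Theorem \ref{source}, does belong to the full Hahn field. Our method therefore says nothing about the following test case.

\begin{question}
Is the $t$-adic valuation definable on $\Fp\ls a\ls{t^\Q}$?
\end{question}

\end{document}
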